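\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs,fullpage,xcolor}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\tdef}[1]{\textcolor{blue}{\textbf{#1}}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\ret}{\mathsf{return}}
\newcommand{\bret}{\mathsf{breturn}}
\newcommand{\pri}{\mathsf{pri}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\fh}{\operatorname{fh}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\bc}{\mathbf{c}}
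\newcommand{\bu}{\mathbf{u}}
\newcommand{\vc}{\mathbf{vc}}
\newcommand{\PF}{\mathbf{PF}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}

\title{Symmetries of composition runs on all bounded lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang, Li and Lin proved that the composition run $\run_\bc$ and the return statistic are jointly symmetric on lattice paths below a boundary, under one hypothesis on the paths and another on the composition $\bc$.
We remove both hypotheses.
For every boundary and every $\bc$, we define a statistic $\ret_\bc$, equal to the return in their setting, and we exchange it with $\run_\bc$ by an involution on all bounded paths.
This solves their open problem.
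We then find all boundaries and compositions for which the symmetry holds with the return, or the block return, left unmodified. These are exactly the cases in which that statistic equals $\ret_\bc$.
We also prove a symmetry between the return and several composition runs at once, and we give applications to rational Dyck paths and vector parking functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Write $[n]=\{1,\dots,n\}$, and fix a weakly increasing vector $\bu=(u_1,\dots,u_n)$ of positive integers.
A sequence $\alpha$ of $n$ positive integers is a \tdef{$\bu$-parking function} if its weakly increasing rearrangement $\inc(\alpha)$ is entrywise at most $\bu$; see~\cite{KY}.
The choice $\bu=(1,\dots,n)$ gives the set $\PF_n$ of classical parking functions.
For $\alpha\in\PF_n$, let $\pri(\alpha)$ count the factors in Gessel's prime decomposition of $\alpha$. Following Duarte and Guedes de Oliveira~\cite{DG}, let $\run(\alpha)$ be the largest $k$ such that all of $1,\dots,k$ occur in $\alpha$.
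Li and Lin~\cite{LL} proved that
\begin{equation}\label{eq:LL}
 \sum_{\alpha\in\PF_n}q^{\run(\alpha)}t^{\pri(\alpha)}=\sum_{\alpha\in\PF_n}q^{\pri(\alpha)}t^{\run(\alpha)}.
\end{equation}
Their proof is an involution on Dyck paths, where $\pri$ becomes the number of returns.
Dai, Fu and Qiu~\cite{DFQ} extended it to the $(m,n)$-rational Dyck paths with $m\le n$.

Fang, Li and Lin~\cite{FLL} placed these results in the set $\cP_B$ of lattice paths below an arbitrary boundary $B$.
They attached a \emph{composition run} $\run_\bc$ to a composition $\bc$, and their main theorem \cite[Theorem~3.28]{FLL} states that
\begin{equation}\label{eq:FLL}
 \sum_{P\in\CP_B}q^{\run_\bc(P)}t^{\ret(P)}=\sum_{P\in\CP_B}q^{\ret(P)}t^{\run_\bc(P)}
 \qquad\text{if }\bc\le_c\vc(B).
\end{equation}
Here $\CP_B\subseteq\cP_B$ consists of the \emph{boundary constrained} paths, and $\bc\le_c\vc(B)$ bounds the parts of $\bc$ by the vertical gaps of $B$. Section~\ref{sec2} recalls the definitions.
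On the whole of $\cP_B$ they treated the single composition $\bc=(1,\dots,1)$, with the return replaced by a \emph{block return} \cite[Theorem~3.13]{FLL}.
That case is closely related to the symmetry of top and bottom contacts proved by Elizalde and Rubey~\cite{ER}; see Remark~\ref{rem:ER}.
The other compositions were left open.

\begin{problem}[Fang, Li and Lin {\cite[Problem~7.1]{FLL}}]\label{prob:FLL}
Given $B$ and $\bc\le_c\vc(B)$, find a return statistic $\ret_\bc$ whose joint distribution with $\run_\bc$ over all of $\cP_B$ is symmetric.
\end{problem}

We solve this problem with no condition on $\bc$. Our results are the following.
\begin{itemize}
\item For every $B$ and every $\bc$, an explicit involution on $\cP_B$ preserves the composition-type and exchanges $\run_\bc$ with a statistic $\ret_\bc$ (Theorem~\ref{thm:main}). Both theorems of~\cite{FLL} quoted above are special cases. The joint distribution has an explicit positive Schur expansion (Corollary~\ref{cor:schur}).
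\item We classify the pairs $(B,\bc)$ for which $(\run_\bc,\ret)$ is symmetric on $\CP_B$ or on $\cP_B$, and we do the same for the block return (Theorems~\ref{thm:block} and~\ref{thm:all}, Corollary~\ref{cor:CP}). In each case the symmetry holds if and only if the statistic in question equals $\ret_\bc$. So $\ret_\bc$ departs from the earlier statistics only when it must.
\item For suitable compositions $\bc^1,\dots,\bc^r$, the distribution of $(\run_{\bc^1},\dots,\run_{\bc^r},\ret)$ on $\CP_B$ is invariant under all $(r+1)!$ permutations (Theorem~\ref{thm:multi}). On $(a,b)$-parking functions it has a product formula (Corollary~\ref{cor:ab}).
\end{itemize}

Section~\ref{sec2} fixes the notation and defines $\ret_\bc$.
The symmetries are proved in Section~\ref{sec3} and the classifications in Section~\ref{sec4}.
Section~\ref{sec5} treats rational Dyck paths and parking functions, and Section~\ref{sec6} collects what remains open.

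\section{Preliminaries}\label{sec2}

We use the conventions of~\cite{FLL}.
Paths have steps $N=(0,1)$ and $E=(1,0)$, and each is preceded by a virtual $E$-step.
An $E$-step that follows exactly $h-1$ north steps has \tdef{height} $h$.
We identify a path with the sequence of heights of its $E$-steps, the virtual one included.
Thus a \tdef{boundary} is a weakly increasing sequence $B=(B_1,\dots,B_m)$ with $B_1=1$, and $\cP_B$ is the set of weakly increasing sequences $P$ of $m$ positive integers with $P\le B$ entrywise.

A \tdef{floor} of $P$ is a maximal block of equal entries.
The set of floor heights is $\fh(P)$, and the sequence of floor lengths is the \tdef{composition-type} of $P$.
Throughout, the floors of $B$ have heights $1=b_1<\dots<b_L$ and lengths $\beta_1,\dots,\beta_L$, and $e_j=\beta_1+\dots+\beta_j$.
A floor of $P$ \tdef{starts under} the $j$-th floor of $B$ if the index of its first step lies in $(e_{j-1},e_j]$.
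The path $P$ is \tdef{boundary constrained} if no two of its floors start under the same floor of $B$. This restates \cite[Definition~2.5]{FLL}.
These paths form the set $\CP_B$.

A pair of statistics $(f,g)$ is \tdef{symmetric} on a set if $\sum q^{f}t^{g}=\sum q^{g}t^{f}$ over that set.

\subsection{Composition run, return and block return}

Let $\bc=(c_1,c_2,\dots)$ be any finite or infinite sequence of positive integers.
Its \tdef{levels} are the partial sums $s_a=c_1+\dots+c_a$.
If $\bc$ is finite, we continue its levels to an infinite increasing sequence by appending integers larger than $b_L$. None of our statistics depends on this choice.
Put $S_a=\{s_1,\dots,s_a\}$ and $S_0=\varnothing$.
The \tdef{composition run} is
\[
 \run_\bc(P)=\max\{a\ge0: S_a\subseteq\fh(P)\}.
\]
We write $\run$ when $\bc=(1,1,\dots)$.
The hypothesis $\bc\le_c\vc(B)$ of~\eqref{eq:FLL} says that $\bc$ is a composition of $b_L$ with at least $L$ parts, and that $c_a\le b_a-b_{a-1}$ for $a\in[L]$, where $b_0=0$.

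A floor of $P$ is a \tdef{return floor} if $P_x=B_x$ for one of its steps $x$, or equivalently for its first step.
We then say that $P$ \tdef{returns at} the height of this floor.
The number of return floors is
\begin{equation}\label{eq:ret}
 \ret(P)=|\{j\in[L]:P_{e_j}=b_j\}|.
\end{equation}
Recursively, a floor is a \tdef{block return floor} if it is a return floor or lies exactly one unit below a block return floor.
We call the heights of these floors the \tdef{contacts} of $P$. We write $C(P)$ for the set of contacts, and put $\bret(P)=|C(P)|$.
Note that $1$ is always a contact, and that $P$ returns at its highest contact.

A \tdef{class} is a non-empty set formed by all paths of $\cP_B$ with a given composition-type.
Both $\cP_B$ and $\CP_B$ are unions of classes.
Suppose that the floors in a class begin at the steps $1=x_1<\dots<x_k$.
The \tdef{ceiling} of the class is the set $V=\{v_1<\dots<v_k\}$ defined by
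\[
 v_k=B_{x_k},\qquad v_a=\min\{B_{x_a},\,v_{a+1}-1\}\quad(a<k).
\]

\begin{lemma}\label{lem:class}
The map $P\mapsto\fh(P)$ is a bijection from the class onto
\[
 \cH=\bigl\{\{h_1<\dots<h_k\}:1\le h_a\le v_a\text{ for all }a\bigr\},
\]
and $h_a$ is a contact if and only if $h_a=v_a$.
If the class lies in $\CP_B$, then $V\subseteq\fh(B)$, and every block return floor is a return floor.
\end{lemma}

\begin{proof}
The path with floor heights $h_1<\dots<h_k$ is bounded by $B$ if and only if $h_a\le B_{x_a}$ for all $a$. By downward induction, this is equivalent to $h_a\le v_a$ for all $a$.
The equality $h_a=v_a$ holds if and only if $h_a=B_{x_a}$, or $a<k$ and $h_a+1=h_{a+1}=v_{a+1}$. This is the recursion that defines block return floors.
For a class in $\CP_B$, the numbers $B_{x_a}$ increase strictly, so $v_a=B_{x_a}$ for all $a$.
\end{proof}

From now on we identify a class with $\cH$, and a path in it with its set $H$ of floor heights.

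\subsection{Composition return}

\begin{definition}\label{def:ret}
Let $P\in\cP_B$ and $i=\run_\bc(P)$, so that $s_{i+1}$ is the first level missed by $P$.
\begin{itemize}
\item $\low(P)$ is the number of $a\in[i]$ such that $P$ has a contact in $[s_a,s_{i+1})$.
\item $\up(P)$ is the largest $j\ge0$ such that $P$ has contacts $y_1<\dots<y_j$ with $y_a>s_{i+a}$ for all $a\in[j]$.
\end{itemize}
The \tdef{composition return} of $P$ is $\ret_\bc(P)=\low(P)+\up(P)$.
\end{definition}

Thus $\ret_\bc$ counts floors of two kinds.
Below the first missed level, it counts the floors of the run up to the last contact there.
Above that level, it counts contacts from bottom to top, and each counted contact must clear one more level.

Table~\ref{tab:ex} shows the class of composition-type $(2,1,1)$ for $B=(1,2,5,5)$ and $\bc=\vc(B)=(1,1,3)$. The levels are $1,2,5$, and the ceiling is $\{1,4,5\}$.

\begin{table}[htbp]
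\centering
\caption{A class on which only $\ret_\bc$ is symmetric with $\run_\bc$.}\label{tab:ex}
\begin{tabular}{lcccccc}
\toprule
$\fh(P)$ & $123$ & $124$ & $125$ & $134$ & $135$ & $145$\\
\midrule
$\run_\bc$ & 2&2&3&1&1&1\\
$\ret$ & 1&1&2&1&2&2\\
$\bret$ & 1&1&2&1&2&3\\
$\ret_\bc$ & 1&1&3&1&2&2\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
Definition~\ref{def:ret} looks at more than the contacts, and it may count floors that are not block return floors.
Neither feature can be avoided if the symmetry is to hold on each class.
Indeed, take a statistic equidistributed with $\run_\bc$ on the class of Table~\ref{tab:ex}.
If it depends only on $C(P)$, or if it never exceeds $\bret$, then it equals $\bret$ on this class.
But $(\run_\bc,\bret)$ takes the value $(3,2)$ there and never $(2,3)$.
\end{remark}

\section{Symmetries of statistics on bounded lattice paths}\label{sec3}

In this section we fix a class $\cH$ with ceiling $\{v_1<\dots<v_k\}$.
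As in \cite[Section~3]{FLL}, the involution iterates a block lifting followed by an ordinary lifting.
Here the block always rises by exactly one unit, and both operations refer to the ceiling instead of $B$. This makes the boundary constraint unnecessary.

\subsection{Two lifting operations}

The first operation is the lifting of \cite[Constructions~3.2 and~3.10]{FLL}, started from an arbitrary floor.

\begin{construction}[Ordinary lifting]\label{con:lambda}
Let $H\in\cH$ contain $s$, say $s=h_a$, and put $h_{k+1}=\infty$.
Let $d\ge a$ be minimal with $h_{d+1}>v_d$.
Define $\lambda_s(H)=\{h'_1,\dots,h'_k\}$ by
\[
 h'_x=h_{x+1}-1\quad(a\le x<d),\qquad h'_d=v_d,\qquad h'_x=h_x\quad\text{otherwise}.
\]
\end{construction}

\begin{lemma}\label{lem:lambda}
The map $\lambda_s$ is a bijection from the members of $\cH$ that contain $s$ onto the members of $\cH$ that have a contact at least $s$.
The sets $H$ and $H'=\lambda_s(H)$ have the same elements and the same contacts below $s$. Moreover,
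\[
 C(H')\cap[s,\infty)=\{y\}\cup\bigl(C(H)\cap(s,\infty)\bigr)
\]
for some $y$ smaller than every element of $C(H)\cap(s,\infty)$.
\end{lemma}

\begin{proof}
For $a\le x<d$, the minimality of $d$ gives $h_{x+1}\le v_x$. Hence $h_x\le h'_x<v_x$, and $h_{x+1}$ is not a contact of $H$.
Since $h_d\le h'_d=v_d<h_{d+1}$, we get $H'\in\cH$.
The lowest contact of $H'$ in $[s,\infty)$ is $y=v_d$.
Its higher contacts are the contacts of $H$ with index larger than $d$, and these are all the contacts of $H$ above $s$.

Conversely, let $H'\in\cH$ have a contact at least $s$.
Let $a$ be minimal with $h'_a\ge s$, and let $d\ge a$ be minimal with $h'_d=v_d$.
Put $h_a=s$, put $h_{x+1}=h'_x+1$ for $a\le x<d$, and keep the other elements.
Then $h_a\le v_a$, $h_{x+1}\le v_x$ for $a\le x<d$, and $h_d\le v_d<h_{d+1}$.
So $H\in\cH$, and Construction~\ref{con:lambda} applied to $H$ finds the same $a$ and $d$.
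The two procedures are therefore mutually inverse.
\end{proof}

\begin{construction}[Block lifting]\label{con:sigma}
Let $s<s'$. Let $H\in\cH$ contain $s$, miss $s'$, and have no contact in $[s,s']$.
Define $\sigma_{s,s'}(H)$ by adding $1$ to every element of $H\cap[s,s')$.
\end{construction}

\begin{lemma}\label{lem:sigma}
The map $\sigma_{s,s'}$ is a bijection from its domain onto $\{H'\in\cH: s\notin H',\ s+1\in H'\}$.
It changes neither the elements nor the contacts outside $[s,s']$.
\end{lemma}

\begin{proof}
The raised elements are not contacts, and $s'\notin H$, so the image lies in the stated set.
Conversely, take $H'$ in that set and subtract $1$ from every element of $H'\cap(s,s']$.
No collision occurs, since $s\notin H'$.
The result contains $s$ and misses $s'$. It has no contact in $[s,s']$, because all its elements there have been lowered.
This inverts $\sigma_{s,s'}$.
\end{proof}

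\subsection{The symmetry of $(\run_\bc,\ret_\bc)$ on $\cP_B$}

For $0\le p\le i$ and $j\ge0$, let
\[
 \cH_p(i,j)=\{H\in\cH:\low(H)=p,\ \run_\bc(H)=i,\ \up(H)=j\}.
\]
These sets partition $\cH$.
For $H$ with $\low(H)<\run_\bc(H)=i$, define
\[
 \psi(H)=\lambda_{s_i+1}\bigl(\sigma_{s_i,s_{i+1}}(H)\bigr).
\]

\begin{lemma}\label{lem:psi}
For $0\le p<i$ and $j\ge0$, the map $\psi$ is a bijection from $\cH_p(i,j)$ onto $\cH_p(i-1,j+1)$.
\end{lemma}

\begin{proof}
We have $\low(H)<\run_\bc(H)=i$ if and only if $S_{i-1}\subseteq H$ and $H$ is in the domain of $\sigma_{s_i,s_{i+1}}$.
We have $\run_\bc(H')=i-1$ and $\up(H')\ge1$ if and only if $S_{i-1}\subseteq H'$, $s_i\notin H'$, and $H'$ has a contact at least $s_i+1$.
The map $\sigma_{s_i,s_{i+1}}$ changes nothing below $s_i$, and $\lambda_{s_i+1}$ changes nothing below $s_i+1$.
By Lemmas~\ref{lem:lambda} and~\ref{lem:sigma}, $\psi$ is thus a bijection from the sets $H$ of the first kind onto the sets $H'$ of the second kind.

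Let $H'=\psi(H)$.
The sets $H$ and $H'$ have the same contacts below $s_i$, and $H$ has no contact in $[s_i,s_{i+1})$.
Hence $\low(H)=\low(H')$.

Let $y$ be the lowest contact of $H'$ above $s_i$.
By the same two lemmas, the contacts of $H'$ that exceed both $y$ and $s_{i+1}$ are exactly the contacts of $H$ that exceed $s_{i+1}$.
So if $y_1<\dots<y_j$ is a sequence as in the definition of $\up(H)$, then $y<y_1<\dots<y_j$ is one for $\up(H')$.
Conversely, deleting the first term of a sequence for $\up(H')$ leaves a sequence for $\up(H)$.
Hence $\up(H')=\up(H)+1$.
\end{proof}

For example, let $B=(1,6,6,9,12)$ and $\bc=(1,2,3,3,3)$, with levels $1,3,6,9,12$.
The class with five floors has ceiling $\{1,5,6,9,12\}$, and $\psi$ acts by
\[
 \{1,3,5,6,9\}\mapsto\{1,3,5,6,12\}\mapsto\{1,3,5,9,12\}\mapsto\{1,5,6,9,12\}.
\]
The values of $(\run_\bc,\ret_\bc)$ along this chain are $(4,1)$, $(3,2)$, $(2,3)$, $(1,4)$.

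\begin{theorem}\label{thm:main}
For every boundary $B$ and every composition $\bc$, the map
\[
 \Psi(P)=\psi^{\,\run_\bc(P)-\ret_\bc(P)}(P)
\]
is an involution on $\cP_B$ that preserves the composition-type and exchanges $\run_\bc$ with $\ret_\bc$.
In particular,
\begin{equation}\label{eq:main}
 \sum_{P\in\cP_B}q^{\run_\bc(P)}t^{\ret_\bc(P)}=\sum_{P\in\cP_B}q^{\ret_\bc(P)}t^{\run_\bc(P)}.
\end{equation}
\end{theorem}

\begin{proof}
On $\cH_p(i,j)$ we have $(\run_\bc,\ret_\bc)=(i,p+j)$.
By Lemma~\ref{lem:psi}, $\psi^{i-p-j}$ is a bijection from $\cH_p(i,j)$ onto $\cH_p(p+j,i-p)$.
On the latter set $(\run_\bc,\ret_\bc)=(p+j,i)$, so $\Psi$ acts there by the inverse power of $\psi$.
\end{proof}

This solves Problem~\ref{prob:FLL}.
Remark~\ref{rem:recover} shows that~\eqref{eq:FLL} is a special case.
The proof also gives the joint distribution.
Let $\tau(P)$ be the number of levels that do not exceed the height of the highest return floor of $P$.

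\begin{corollary}\label{cor:schur}
For every union $\cF$ of classes,
\[
 \sum_{P\in\cF}q^{\run_\bc(P)}t^{\ret_\bc(P)}
 =\sum_{\substack{P\in\cF\\ \tau(P)\le\run_\bc(P)}}\mathsf{s}_{(\run_\bc(P),\,\tau(P))}(q,t),
\]
where $\mathsf{s}_{(i,p)}(q,t)=q^it^p+q^{i-1}t^{p+1}+\dots+q^pt^i$ is a Schur polynomial.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:psi}, each class splits into chains of $\psi$ that lead from some $\cH_p(i,0)$ to $\cH_p(p,i-p)$. Such a chain contributes $\mathsf{s}_{(i,p)}(q,t)$.
A path $P$ with $\run_\bc(P)=i$ has $\up(P)=0$ if and only if its highest contact is below $s_{i+1}$, that is, $\tau(P)\le i$.
In that case $\low(P)=\tau(P)$.
\end{proof}

\begin{remark}\label{rem:ER}
The sequences $(h_a-a)_{a\in[k]}$ for $H\in\cH$ are the lattice paths between $(0,\dots,0)$ and $(v_a-a)_{a\in[k]}$.
In these coordinates, $\run$ and $\bret$ count bottom and top contacts.
So the symmetry of $(\run,\bret)$ on a class is an instance of \cite[Theorem~2.1]{ER}, and $\lambda_s$ reverses the elementary move of \cite[Section~3]{ER}, with the starting floor left free.
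Contacts are also activities in the lattice path matroids of Bonin, de Mier and Noy~\cite{BdMN}.
\end{remark}

\subsection{Several composition runs on $\CP_B$}

Two composition runs need not be jointly symmetric \cite[Remark~3.30(3)]{FLL}.
They are when their levels are disjoint and low enough, and then much more is true.
For a class in $\CP_B$, Lemma~\ref{lem:class} gives $k\le L$, $v_a\ge b_a$ and $\ret=\bret$.

\begin{theorem}\label{thm:multi}
Let $\bc^1,\dots,\bc^r$ be compositions with first part $1$, and let $s^\rho_a$ denote the levels of $\bc^\rho$.
Suppose that $s^\rho_a<b_a$ for all $\rho$ and $2\le a\le L$, and that no integer in $[2,b_L]$ is a level of two of these compositions.
Then, in each class contained in $\CP_B$ and for all positive integers $i_1,\dots,i_r,\ell$,
\begin{equation}\label{eq:multi}
 \bigl|\{P:\run_{\bc^\rho}(P)\ge i_\rho\text{ for all }\rho,\ \ret(P)\ge\ell\}\bigr|
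 =\Bigl|\Bigl\{P:\ret(P)\ge\ell+\sum_{\rho}(i_\rho-1)\Bigr\}\Bigr|.
\end{equation}
Hence the number of paths with given values of $\run_{\bc^1},\dots,\run_{\bc^r},\ret$ depends only on the sum of these values.
\end{theorem}

\begin{proof}
Call a finite set $Z=\{1=z_1<\dots<z_n\}$ \emph{slack} if $z_a<v_a$ for $2\le a\le\min(n,k)$.
Let $N(Z,\ell)$ count the $H\in\cH$ that contain $Z$ and have at least $\ell$ contacts.
We claim that $N(Z,\ell)=N(\{1\},\ell+n-1)$ for slack $Z$ and $\ell\ge1$.

If $n>k$, both sides vanish. Let $2\le n\le k$, and put $Z'=Z\setminus\{z_n\}$.
If $H\supseteq Z'$, then $h_a\le z_a<v_a$ for $2\le a<n$. So every contact of $H$ other than $1$ is at least $v_n>z_n$.
By Lemma~\ref{lem:lambda}, $\lambda_{z_n}$ is then a bijection from the sets containing $Z$ onto the sets containing $Z'$ with at least two contacts, and it adds exactly one contact.
Thus $N(Z,\ell)=N(Z',\ell+1)$, and the claim follows by induction.

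Now let $Z=\bigcup_\rho\{s^\rho_1,\dots,s^\rho_{i_\rho}\}$.
Levels above $b_L$ affect no statistic, so we may take them to be distinct. Then $|Z|=1+\sum_\rho(i_\rho-1)$.
Suppose that $2\le a\le k$ and that $Z$ has fewer than $a$ elements below $b_a$.
Then every $i_\rho$ is less than $a$. So all of $Z$ lies below $b_a$, and $|Z|<a$.
Since $b_a\le v_a$, this shows that $Z$ is slack, which proves~\eqref{eq:multi}.
The last assertion follows by inclusion--exclusion in each of the $r+1$ indices.
\end{proof}

A direct explanation for the equidistribution of two composition runs on $\CP_B$ is requested in \cite[Section~7]{FLL}. It suffices to permute the heights.

\begin{proposition}\label{prop:direct}
Let $\bc$ and $\bc'$ have levels $s_a\le b_a$ and $s'_a\le b_a$ for $a\in[L]$.
Let $\pi_i$ be the permutation of the positive integers that sends $s_a$ to $s'_a$ for $a\le\min(i+1,L)$ and is increasing on the other integers.
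Then $H\mapsto\pi_{\run_\bc(H)}(H)$ is a bijection on each class in $\CP_B$, and it carries $\run_\bc$ to $\run_{\bc'}$.
\end{proposition}

\begin{proof}
A $k$-set lies in $\cH$ if and only if it has at least $a$ elements in $[v_a]$ for each $a\in[k]$.
Let $i=\run_\bc(H)$.
For $a\le i$, the set $\pi_i(H)\cap[v_a]$ contains $s'_1,\dots,s'_a$.
For $i<a\le k$, the interval $[v_a]$ is stable under $\pi_i$, because $\pi_i$ fixes every integer above $b_{i+1}$.
Hence $\pi_i(H)\in\cH$, and $\run_{\bc'}(\pi_i(H))=i$ by the choice of $\pi_i$.
Exchanging $\bc$ and $\bc'$ gives the inverse.
\end{proof}

\section{The exact range of the unmodified symmetries}\label{sec4}

We now determine when $\ret_\bc$ can be replaced by $\bret$ or by $\ret$.

\begin{definition}
The composition $\bc$ is \tdef{admissible} for a set $\{v_1<\dots<v_k\}$ if there is $g\ge0$ such that $s_a=v_a$ for $a\le g$ and $s_a<v_a$ for $g<a\le k$.
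\end{definition}

Our main tool is iterated lifting.
For a class $\cH$ and $0\le\ell\le i$, let $X(\ell,i)$ be the set of $H\in\cH$ that contain $S_\ell$ and have contacts $y_{\ell+1}<\dots<y_i$ with $y_a\ge s_a$ for all $\ell<a\le i$.

\begin{lemma}\label{lem:iter}
There is a bijection from $\{H\in\cH:\run_\bc(H)\ge i\}$ onto $X(\ell,i)$ that increases the number of contacts by at most $i-\ell$.
\end{lemma}

\begin{proof}
The first set is $X(i,i)$.
For $1\le a\le i$, Lemma~\ref{lem:lambda} shows that $\lambda_{s_a}$ maps $X(a,i)$ bijectively onto $X(a-1,i)$: its contact $y$ can serve as $y_a$, and the contacts above $y$ are the former contacts above $s_a$.
Each such map adds at most one contact.
Compose these maps for $a=i,i-1,\dots,\ell+1$.
\end{proof}

\subsection{The pair $(\run_\bc,\bret)$, and the pair $(\run_\bc,\ret)$ on $\CP_B$}

\begin{theorem}\label{thm:block}
Let $\cF\subseteq\cP_B$ be a union of classes. Count each path with a positive weight that depends only on its class.
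The following are equivalent:
\begin{enumerate}
\item[(a)] $(\run_\bc,\bret)$ is symmetric on $\cF$;
\item[(b)] $\ret_\bc=\bret$ on $\cF$;
\item[(c)] $\bc$ is admissible for the ceiling of every class in $\cF$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that (b) implies (a).

Assume (c). Let $H$ lie in a class of $\cF$ with ceiling $V$, and let $i=\run_\bc(H)$. Since $s_1=v_1=1$, we have $i\ge1$.
Let $h_r=v_r$ be the highest contact below $s_{i+1}$.
From $s_r\le v_r<s_{i+1}$ we get $r\le i$. So the $r$ elements of $H\cap[v_r]$ are $s_1,\dots,s_r$.
In particular $s_r=v_r$, and admissibility gives $h_a=s_a=v_a$ for all $a\le r$.
Thus $H$ has exactly $r=\low(H)$ contacts below $s_{i+1}$.

Let $y_1<y_2<\cdots$ be the other contacts. They lie above $s_{i+1}$.
At least $i+a-1$ elements of $H$ lie below $y_a$, so $y_a\ge v_{i+a}\ge s_{i+a}$.
If $y_a=s_{i+a}$, then both inequalities are equalities. Admissibility then gives $y_1\le v_{i+1}=s_{i+1}$, which is false.
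Hence $\up(H)$ counts all the $y_a$, and (b) holds.

Assume (a). Lemma~\ref{lem:iter} with $\ell=0$ gives
\[
 |\{\run_\bc\ge i\}|\le|\{\bret\ge i\}|
\]
in every class. The weighted sums of the two sides over $\cF$ agree, so equality holds in every class of $\cF$.
Fix such a class, with ceiling $V=\{v_1<\dots<v_k\}$, and take $i=k$.
The right side counts only $V$, so $S_k\in\cH$. That is, $s_a\le v_a$ for all $a\le k$.

Let $T(i,\ell)$ count the members of the class with $\run_\bc\ge i$ and $\bret\ge\ell$, and let $\ell<i$.
The $a$-th lowest contact of any member is at least $v_a\ge s_a$. So the sets counted by $T(\ell,i)$ lie in $X(\ell,i)$.
Their preimages under the bijection of Lemma~\ref{lem:iter} are counted by $T(i,\ell)$.
Hence $T(\ell,i)\le T(i,\ell)$ in every class of $\cF$, and (a) again forces equality.

Let $g=|\{a\le k:s_a=v_a\}|$, which is the number of contacts of $S_k$.
If $g=k$, we are done.
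Otherwise $T(g,k)=T(k,g)=1$, so $S_g\subseteq V$.
This gives $s_a\ge v_a$, and thus $s_a=v_a$, for $a\le g$.
So the $g$ equalities are the first $g$, and (c) holds.
\end{proof}

\begin{corollary}\label{cor:CP}
With any weights as in Theorem~\ref{thm:block}, the following are equivalent:
\begin{enumerate}
\item[(a)] $(\run_\bc,\ret)$ is symmetric on $\CP_B$;
\item[(b)] $\ret_\bc=\ret$ on $\CP_B$;
\item[(c)] $\bc$ is admissible for $\fh(B)$.
\end{enumerate}
\end{corollary}

\begin{proof}
On $\CP_B$ we have $\ret=\bret$. Every ceiling $V$ is a subset of $\fh(B)$, and the class of $B$ has ceiling $\fh(B)$.
By Theorem~\ref{thm:block}, it remains to see that admissibility passes from $\fh(B)$ to a subset $V$.
We have $s_a\le b_a\le v_a$.
If $s_a=v_a$, then $s_a=b_a=v_a$, and both of these equalities then hold at all smaller indices.
\end{proof}

\begin{remark}\label{rem:recover}
If $\bc\le_c\vc(B)$, then $b_a-s_a$ is non-negative and weakly increasing on $[L]$, so $\bc$ is admissible for $\fh(B)$.
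Also, $(1,1,\dots)$ is admissible for every ceiling.
Hence Theorem~\ref{thm:main} contains both~\eqref{eq:FLL} and the symmetry of $(\run,\bret)$ on $\cP_B$.
The implication from (c) to (a) in Corollary~\ref{cor:CP} is indicated in \cite[Remark~3.30(2)]{FLL}.
\end{remark}

\subsection{The pair $(\run_\bc,\ret)$ on $\cP_B$}

In this subsection we assume $L\ge2$, since for $L=1$ we have $\cP_B=\CP_B=\{B\}$.
We also view paths as multisets of heights.
For multisets of equal size, $P\le B$ holds if and only if, for every $z$, the multiset $P$ has at least as many entries in $[z]$ as $B$ has.
If $s\ge2$ and $B$ has an entry at least $s$, let $B/s$ be $B$ with the first such entry deleted.

\begin{lemma}\label{lem:remove}
Let $P$ be obtained from a multiset $P'$ by adding one copy of $s$. Then $P\le B$ if and only if $P'\le B/s$.
\end{lemma}

\begin{proof}
Let $w$ be the deleted entry.
For $z<s$ and for $z\ge w$, the condition at $z$ is the same for the two pairs.
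For $s\le z<w$, neither $B$ nor $B/s$ has an entry in $[s,z]$. So for each pair the condition at $z$ follows from the one at $s-1$.
\end{proof}

\begin{lemma}\label{lem:three}
If $(\run_\bc,\ret)$ is symmetric on $\cP_B$, then $s_a\le b_a$ for $a\le\min(3,L)$.
\end{lemma}

\begin{proof}
Every path has $\ret\ge1$. So the path $(1,\dots,1)$ has $\run_\bc\ge1$, and $s_1=1$.
By Lemma~\ref{lem:iter}, the paths with $\run_\bc\ge2$ are as numerous as those with a contact at least $s_2$. The latter all have $\ret\ge2$.
If $s_2>b_2$, then the path with entries $\min(B_x,b_2)$ has $\ret=2$ and no such contact, which contradicts the symmetry.
Hence $s_2\le b_2$.

Now let $L\ge3$, and suppose that $s_3>b_3$.
The maximum of $\ret$ is $\ret(B)=L$, so the maximum of $\run_\bc$ is also $L$. Put
\[
 \cR=\{P:P_{e_j}=b_j\text{ for all }j\},\qquad \cU=\{P:S_L\subseteq\fh(P)\}.
\]
These are the paths with $\ret=L$ and the paths with $\run_\bc=L$.
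By the symmetry, $\run_\bc$ on $\cR$ has the same distribution as $\ret$ on $\cU$.
We derive a contradiction in each of two cases.

\smallskip
\emph{Case 1: $s_2<b_2$.}
Let $f=\beta_2-1$.
Among the multisets of size $f$ on $[n]$, with $n\ge2$, the proportion that contain a given element is $f/(n+f-1)$.
For $P\in\cR$, the entries at positions $e_1+1,\dots,e_1+f$ form an arbitrary multiset on $[b_2]$, independently of the other entries. We have $\run_\bc(P)\ge2$ exactly when this multiset contains $s_2$.
So the proportion of $\cR$ with $\run_\bc\ge2$ is
\[
 \theta=\frac{f}{b_2+f-1}<1.
\]

By Lemma~\ref{lem:remove}, deleting one copy of each of $s_2,\dots,s_L$ is a bijection $P\mapsto P'$ from $\cU$ onto $\cP_{B'}$, where $B'=B/s_2/\cdots/s_L$.
Since $s_3>b_3$, the sequence $B'$ begins with $e_1$ entries $1$, then $f$ entries $b_2$, then an entry $b_3$.
For a path $Q$, let $Q^+$ be obtained by adding $1$ to every entry after the first $e_1$.
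If $P\in\cU$ has $\ret(P)=1$, then $P^+\le B$.
The multiset $(P')^+$ with $s_2,\dots,s_L$ added is entrywise at most $P^+$, so Lemma~\ref{lem:remove} gives $(P')^+\le B'$.
Thus $P\mapsto(P')^+$ injects these paths into $\{Q\in\cP_{B'}:Q_{e_1+1}>1\}$.
The proportion of $\cU$ with $\ret\ge2$ is therefore at least the proportion of $\cP_{B'}$ with $Q_{e_1+1}=1$.

To bound the latter, fix the entries of $Q$ after position $e_1+f$, and let $y$ be the first of them.
The preceding $f$ entries form an arbitrary multiset on $[\min(y,b_2)]$.
If $y\ge2$, the conditional proportion is $f/(\min(y,b_2)+f-1)\ge\theta$.
If $y=1$, which does occur, it is $1>\theta$.
So the proportion of $\cU$ with $\ret\ge2$ exceeds $\theta$, a contradiction.

\smallskip
\emph{Case 2: $s_2=b_2$.}
By~\eqref{eq:ret}, $\ret$ is weakly increasing for the entrywise order, and it changes by at most $1$ when a single entry changes.
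The set $\cU$ has the least element $P^0=(1,\dots,1,s_2,\dots,s_L)$.
Any other $P\in\cU$ has an entry $z>1$ besides one copy of each of $s_2,\dots,s_L$. Lowering the first occurrence of $z$ by $1$ keeps the path in $\cU$.
Hence the values of $\ret$ on $\cU$ form an interval $[g,\mu]$, with $g=\ret(P^0)$.
These are also the values of $\run_\bc$ on $\cR$. In particular $g\ge2$, because every path of $\cR$ contains $b_2=s_2$.

Call an index $a\in[2,L]$ \emph{tight} if $s_a=B_{m-L+a}$, where $m$ is the length of $B$.
The tight indices correspond to the return floors of $P^0$ other than the first, so there are $g-1$ of them.
The index $2$ is not tight, for otherwise $s_3\le B_{m-L+3}\le b_3$.
Hence some tight index $a^*$ satisfies $a^*\ge g+1$.
Every path of $\cR$ contains $s_{a^*}$, which is a height of $B$. So no path of $\cR$ has $\run_\bc=a^*-1$.
As $a^*-1\ge g$, it follows that $\mu<a^*$.

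Choose $Q\in\cR$ with $\run_\bc(Q)=\mu$, and replace it by the entrywise maximum of $Q$ and $P^0$.
The new $Q$ is still in $\cR$. It still contains $S_\mu$, because a value that occurs in two weakly increasing sequences occurs in their maximum.
For $a=\mu+1,\dots,L$ in turn, if $s_a$ does not occur in $Q$, lower to $s_a$ the first entry of $Q$ that exceeds $s_a$.
Such an entry exists at a position at most $m-L+a$, since $Q\ge P^0$. So the inequalities $P^0\le Q\le B$ persist, and the smaller levels stay in $Q$.
No change is needed for $a=a^*$, where these inequalities force an entry $s_{a^*}$.
After at most $L-\mu-1$ changes we reach a path of $\cU$ with $\ret\ge\mu+1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:all}
For every boundary $B$ with $L\ge2$ and every composition $\bc$, the following are equivalent:
\begin{enumerate}
\item[(a)] $(\run_\bc,\ret)$ is symmetric on $\cP_B$;
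\item[(b)] $\ret_\bc=\ret$ on $\cP_B$;
\item[(c)] $\bc$ is admissible for $\fh(B)$, we have $\beta_j=1$ for all $j\ge3$, and either $\beta_2=1$ or $s_3>b_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that (b) implies (a).

\smallskip
\emph{(a) implies (c).}
We use the inequalities of Lemma~\ref{lem:three}.
Suppose that $\beta_j\ge2$, where either $j\ge3$, or $j=2$ and $s_3\le b_2$.
In both cases $s_2<s_3\le b_j$.
By Lemma~\ref{lem:iter}, the paths with $\run_\bc\ge3$ are as numerous as those having contacts $y_2<y_3$ with $y_2\ge s_2$ and $y_3\ge s_3$.
Every path with $\ret\ge3$ has such contacts.
So does the path
\[
 (1,\dots,1,\,b_j-1,\,b_j,\dots,b_j)
\]
whose first entry $b_j$ is at position $e_j$. But this path has $\ret=2$, which contradicts (a).
This proves the conditions on the $\beta_j$.

Let $g=\run_\bc(B)$. By (a), some path $P$ has $\run_\bc(P)=L$ and $\ret(P)=g$.
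For $2\le a\le L$, the floor of $P$ at height $s_a$ is followed by at least $L-a$ floors. So it starts at a position at most $m-(L-a)=e_a$.
Hence $s_a\le b_a$, and this floor is a return floor if $s_a=b_a$.
Therefore $s_a=b_a$ for at most $g$ indices $a\in[L]$.
On the other hand, $S_g\subseteq\fh(B)$ forces $s_a=b_a$ for all $a\le g$.
So $\bc$ is admissible for $\fh(B)$.

\smallskip
\emph{(c) implies (b).}
If $\beta_2=1$, then $\cP_B=\CP_B$, and Corollary~\ref{cor:CP} applies.
So assume $s_2\le b_2<s_3$, and let $P\in\cP_B$. We need two observations.
\begin{enumerate}
\item[(i)] If $P$ returns at $b_r$ with $r\ge2$, then it has at most $r-2$ floors with heights in $(b_2,b_r]$.
Indeed, these floors start at distinct positions among $e_3,\dots,e_r$.
\item[(ii)] If $P$ has a contact $z$ at which it does not return, then $z<b_2$ and $P$ returns at $b_2$.
Indeed, let $b_r$ be the lowest height above $z$ at which $P$ returns. Then $P$ has a floor at height $b_r-1$, and it is not a return floor. Both this floor and the next start under the $r$-th floor of $B$. So $\beta_r\ge2$, and $r=2$.
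\end{enumerate}
Let $i=\run_\bc(P)\ge1$.
We first show that $\low(P)$ counts the return floors below $s_{i+1}$.
If $i=1$, both numbers are $1$.
If $i\ge2$, then $s_{i+1}>b_2$. By (ii), the highest contact below $s_{i+1}$ is a height $b_r$ at which $P$ returns.
Since $s_r\le b_r<s_{i+1}$, we have $r\le i$.
If $r\le2$, both numbers equal $r$.
If $r\ge3$, then (i) shows that the floors with heights in $(b_2,b_r]$ are exactly those at $s_3,\dots,s_r$, and that they start at $e_3,\dots,e_r$.
Thus $s_r=b_r$, and admissibility gives $s_a=b_a$ for $a\le r$.
So $P$ returns at $b_1,\dots,b_r$, and both numbers again equal $r$.

Next, let $y_1<\dots<y_j$ be the heights above $s_{i+1}$ at which $P$ returns.
We have $y_a\ge b_{i+a}$. This is clear for $i=1$. For $i\ge2$ it follows from (i), applied to the floors at $s_3,\dots,s_i,y_1,\dots,y_a$.
So $y_a\ge s_{i+a}$. Equality would give $y_1\le b_{i+1}=s_{i+1}$ by admissibility, which is false.
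Hence $\up(P)\ge j$.

Conversely, take a sequence of contacts as in the definition of $\up(P)$.
Its terms after the first exceed $s_3>b_2$, so $P$ returns at each of them by (ii).
If $P$ does not return at the first term, then (ii) allows us to replace that term by $b_2$.
Hence $\up(P)\le j$, and $\ret_\bc(P)=\ret(P)$.
\end{proof}

\begin{remark}\label{rem:weights}
Only the proof that $s_3\le b_3$ uses the fact that all paths have the same weight.
Every other step uses bijections within classes, inclusions, or the existence of a single path.
So Theorem~\ref{thm:all} holds with any positive weights depending only on the class, provided that $L=2$ or $s_3\le b_3$. This covers all $\bc\le_c\vc(B)$.
\end{remark}

\section{Applications to rational Dyck paths and vector parking functions}\label{sec5}

\subsection{Rational Dyck paths}

Let $\cD_{m,n}$ be the set of paths from $(0,0)$ to $(m,n)$ that stay weakly below the diagonal. In this subsection $m$ does not count the virtual step.
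We have $\cD_{m,n}=\cP_B$, where the $x$-th non-virtual step of $B$ has height $1+\lfloor(x-1)n/m\rfloor$.
By Theorem~\ref{thm:main}, $(\run_\bc,\ret_\bc)$ is symmetric on $\cD_{m,n}$ for all $m$, $n$ and $\bc$.
We can also give the exact range of the symmetry that Dai, Fu and Qiu~\cite{DFQ} proved for $m\le n$.

\begin{corollary}
For $m,n\ge1$, the pair $(\run,\ret)$ is symmetric on $\cD_{m,n}$ if and only if $m\le n+1$, or $n\le2$, or $(m,n)=(5,3)$.
\end{corollary}

\begin{proof}
The case $L=1$ is trivial, and $(1,1,\dots)$ is always admissible, so we check the rest of Theorem~\ref{thm:all}(c).
If $m\le n$, then $\beta_j=1$ for all $j\ge2$.
Let $d=m-n\ge1$. Then $L=n$ and $b_j=j$, so $s_3>b_2$, and the condition is that $\beta_j=1$ for $j\ge3$.
It is vacuous for $n\le2$.
For $n\ge3$, exactly $\lceil2m/n\rceil$ non-virtual steps of $B$ have height at most $2$, and the condition reads $m-\lceil2m/n\rceil=n-2$.
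This means $d=\lceil2d/n\rceil$, or $d(n-2)<n$.
The solutions are $d=1$ and $(d,n)=(2,3)$.
\end{proof}

The $\vec k$-bounded paths of \cite[Section~4.2]{FLL}, which extend the $\vec k$-Dyck paths studied in~\cite{QZ}, form a union of classes.
So $(\run_\bc,\ret_\bc)$ is symmetric on them for all $B$, $\vec k$ and $\bc$.

\subsection{Vector parking functions}

Let $\PF_\bu$ be the set of $\bu$-parking functions, and put $B=(1,u_1,\dots,u_n)$.
To $\alpha\in\PF_\bu$ we attach the path $P_\alpha=(1,\inc(\alpha))\in\cP_B$, and $\alpha$ inherits all statistics of $P_\alpha$.
The prime statistic of~\cite{FLL} satisfies $\pri(\alpha)=\ret(P_\alpha)$ \cite[Lemma~5.7]{FLL}.
As there, $\alpha$ is called \tdef{crowded} if $P_\alpha\in\CP_B$.

\begin{corollary}\label{cor:PF}
Let $\bu$ and $\bc$ be arbitrary.
\begin{enumerate}
\item The pair $(\run_\bc,\ret_\bc)$ is symmetric on $\PF_\bu$.
\item The pair $(\run_\bc,\pri)$ is symmetric on the crowded $\bu$-parking functions if and only if $\bc$ is admissible for $\fh(B)$.
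\item For $L\ge2$, the pair $(\run_\bc,\pri)$ is symmetric on $\PF_\bu$ if condition (c) of Theorem~\ref{thm:all} holds. The converse is true when $L=2$ or $s_3\le b_3$.
\end{enumerate}
\end{corollary}

\begin{proof}
The number of $\alpha$ with $P_\alpha=P$ is a multinomial coefficient that depends only on the class of $P$.
Apply Theorem~\ref{thm:main}, Corollary~\ref{cor:CP}, and Theorem~\ref{thm:all} with Remark~\ref{rem:weights}.
\end{proof}

The involution behind (1) is explicit. If $\Psi$ moves the floor heights $h_1<\dots<h_k$ of $P_\alpha$ to $h'_1<\dots<h'_k$, replace each entry $h_x$ of $\alpha$ by $h'_x$.

Finally, let $\PF_n(a,b)=\PF_\bu$ for $\bu=(a,a+b,\dots,a+(n-1)b)$.
Let $A=A(x)$ be the power series with $A=\exp(xA^b)$.
For $a\ge2$, setting $q=1$ in \cite[Theorem~6.3]{FLL} gives
\begin{equation}\label{eq:pri}
 \sum_{n\ge0}\frac{x^n}{n!}\sum_{\alpha\in\PF_n(a,b)}t^{\pri(\alpha)}=\frac{tA^a}{t+(1-t)A}.
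\end{equation}
The next result extends the case $a\ge3$ of that theorem from the ordinary run to several composition runs.

\begin{corollary}\label{cor:ab}
Let $a\ge3$ and $b\ge1$. Let $\bc^1,\dots,\bc^r$ be infinite compositions with first part $1$, no two of which share a level other than $1$.
Suppose that $s^\rho_j<a+(j-2)b$ for all $\rho$ and all $j\ge2$. Then
\[
 \sum_{n\ge0}\frac{x^n}{n!}\sum_{\alpha\in\PF_n(a,b)}t^{\pri(\alpha)}\prod_{\rho=1}^rq_\rho^{\run_{\bc^\rho}(\alpha)}
 =\frac{tA^a}{t+(1-t)A}\prod_{\rho=1}^r\frac{q_\rho}{q_\rho+(1-q_\rho)A}.
\]
\end{corollary}

\begin{proof}
Put $Y=1-1/A$, so that $z/(z+(1-z)A)=z(1-Y)/(1-zY)$.
By~\eqref{eq:pri}, the parking functions with $\pri\ge\ell$ have exponential generating function $A^aY^{\ell-1}$.
Here $\cP_B=\CP_B$, and $b_j=a+(j-2)b$ for $2\le j\le L$, so~\eqref{eq:multi} holds in every class.
Thus the parking functions with $\pri\ge\ell$ and $\run_{\bc^\rho}\ge i_\rho$ for all $\rho$ have generating function $A^aY^{d}$, where $d=\ell-1+\sum_\rho(i_\rho-1)$.
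Turning the $r+1$ inequalities into equalities multiplies this by $(1-Y)^{r+1}$.
Summing over $\ell,i_1,\dots,i_r\ge1$ gives the formula.
\end{proof}

For instance, the compositions $\bc^\rho=(1,a-1-\rho,b,b,\dots)$ with $1\le\rho\le\min(a-2,b)$ satisfy the hypotheses.

\section{Concluding remarks}\label{sec6}

Theorem~\ref{thm:main} gives the run--return symmetry for all boundaries and all compositions, and Section~\ref{sec4} shows exactly when the earlier return statistics suffice on $\cP_B$ and $\CP_B$.
For parking functions, one case of the classification is not settled here.
The proof of Lemma~\ref{lem:three} compares proportions of paths, and we have not extended that comparison to multinomial weights.

\begin{problem}
Can $(\run_\bc,\pri)$ be symmetric on $\PF_\bu$ when $L\ge3$ and $s_3>b_3$?
\end{problem}

Theorem~\ref{thm:main} allows arbitrary levels and one boundary, while the theorem of Elizalde and Rubey~\cite{ER} allows two boundaries and involves no levels.

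\begin{problem}
Is there a symmetry for paths between two boundaries that contains both results?
\end{problem}

\end{document}
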